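\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\br}{\mathbf{r}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\hz}{\hat{\mathbf{z}}}

\begin{document}

\title{Exact quantum limit for the monitoring of a charge qubit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the smallest mean-square error with which the position of a
tunneling qubit can be followed in real time by a point-contact detector
at large bias. The minimum is taken over all measurements on the detector
output, including adaptive ones and those using a quantum memory. It is
obtained exactly for any tunnel coupling $\Omega$, level detuning and
decoherence rate $\Gamma_d$. For aligned levels it is the fraction
$\frac12[1-\Gamma_d/(\Gamma_d^2+64\Omega^2)^{1/2}]$ of the a priori
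variance. An explicit adaptive counting procedure attains the limit. In
the Zeno regime it outperforms the best processing of the detector current
by a factor that grows as $\ln(\Gamma_d/\Omega)$. We also obtain the exact
limits for readings separated by a finite time and for the readout of the
initial position.
\end{abstract}

A detector needs time to resolve the state of a quantum system. If the
measured observable is not conserved, the system moves during this time,
and the accuracy of the measurement is limited. Gurvitz~\cite{source}
studied this limit for an electron in a double dot monitored by a point
contact. He inferred the current from two projections on the collector
charge, and chose the time between them to balance shot noise against the
motion of the qubit. In the limits of weak and strong decoherence he found
the squared errors
\begin{equation}
\frac{5D\Omega}{2}\left(\frac{\Gamma_d}{2\Omega}\right)^{1/5}
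\qquad\text{and}\qquad
6D\Omega\left(\frac{2\Omega}{\Gamma_d}\right)^{1/3},
\label{old}
\end{equation}
where $D$ is the mean current, $\Omega$ the interdot coupling and
$\Gamma_d$ the decoherence rate. He stressed that the answer depends on
which detector variables are recorded, and left open the effect of an
additional readout device, or pointer.

For a given detector variable, the best use of the record is provided by
the Bayesian, or quantum trajectory, formalism~\cite{kor,goan}. The choice
of the variable is a harder problem. Wiseman and Vaccaro~\cite{wv}
characterized the ensembles of states that continuous observation can
sustain. Wiseman and Doherty~\cite{wd} found the optimal diffusive
measurement for linear Gaussian systems by means of matrix inequalities.
For a qubit, Karasik and Wiseman~\cite{kw} constructed adaptive
measurements that confine the motion to two states, and thereby minimize
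the observer's memory. More recent results concern unravelings that
minimize the sampling variance locally in time~\cite{cao}, and bounds on
the tracking of an external classical signal~\cite{roda}. To our knowledge,
the best accuracy with which an observable of the qubit itself can be
followed has not been determined.

In this Letter we determine it exactly. We derive a bound valid for every
pointer, Eqs.~(\ref{limit}) and (\ref{bound}), and construct a measurement
that reaches it, Eq.~(\ref{J}). The result can be viewed as the qubit
counterpart of Ref.~\cite{wd}, with no restriction to diffusive or
memoryless measurements. We then treat readings separated by a finite time,
and the readout of the initial position.

Let the current through the contact be $D_1$ or $D_2<D_1$ when the first or
the second dot is occupied (the electron charge and $\hbar$ are set to
one). We write $D=(D_1+D_2)/2$ and $\Delta D=D_1-D_2$. At large bias, the
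qubit density matrix $\rho^{(n)}$ for $n$ collected electrons obeys the
rate equations of Refs.~\cite{source,gur}, which have the form~\cite{goan}
\begin{equation}
\dot\rho^{(n)}=-i[H,\rho^{(n)}]+L\rho^{(n-1)}L^\dagger
-\tfrac12\{L^\dagger L,\rho^{(n)}\}.
\label{rate}
\end{equation}
Here $H=\Omega\sigma_x+\epsilon\sigma_z/2$, $\epsilon$ is the level
detuning, $\sigma_z=\pm1$ labels the dots, and
$L=\mathrm{diag}(\sqrt{D_1},\sqrt{D_2})$. The decoherence rate is
$\Gamma_d=(\sqrt{D_1}-\sqrt{D_2})^2$. We take $\Omega>0$ and abbreviate
\[
\omega=2\Omega,\qquad \gamma=\Gamma_d/2,\qquad
k=\omega/\gamma=4\Omega/\Gamma_d .
\]
Summation over $n$ gives for the Bloch vector $\br=(x,y,z)$
\begin{equation}
\dot\br=A\br,\qquad
A=\begin{pmatrix}-\gamma&-\epsilon&0\\ \epsilon&-\gamma&-\omega\\
0&\omega&0\end{pmatrix},\qquad
A+A^\top=-2\gamma(1-\hz\hz^\top).
\label{bloch}
\end{equation}
The length of $\br$ cannot increase. It is constant over an interval only
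if $x=y=0$ there, which forces $z=0$ as well. Hence $\|e^{At}\|<1$ for all
$t>0$.

We now specify the admissible measurements. We work throughout in the
standard Markov model associated with Eq.~(\ref{rate}), in which the
outgoing electrons form an output field coupled to the qubit by
$L$~\cite{goan,wm}. The incoming electrons are uncorrelated with the past,
and the outgoing ones do not return. A pointer is any quantum system that
interacts with the output. It may store the output coherently, and it may
be projected at any times, in bases that depend on earlier results. It does
not act on the qubit or on the incoming electrons.

Let $R_t$ be the record of all results obtained up to time $t$, and let
$\br_t$ be the Bloch vector of the reduced qubit state conditioned on
$R_t$. Denoting the average over records by $\E$, we have
\begin{equation}
|\br_t|\le1,\qquad \E[\br_{t+s}\,|\,R_t]=e^{As}\br_t\quad(s\ge0).
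\label{mart}
\end{equation}
Indeed, after summation over the results later than $t$, the action of the
pointer becomes a trace-preserving operation on degrees of freedom that
never meet the qubit again. It therefore drops out of the reduced state.
Equation~(\ref{mart}) is the consistency condition of Ref.~\cite{wv},
applied here also to mixed conditional states. It is the only property of
the pointer that our bound uses.

At each time the observer reports an estimate of the current
$D+\frac12\Delta D\,\sigma_z$ that corresponds to the qubit position. We
define the error as the mean-square difference between this estimate and
the value that a projective check of the position would give at that
moment. The best estimate is $D+\frac12\Delta D\,z_t$. Averaged over a run
of duration $T$, its error is
\begin{equation}
(\delta I)^2=\frac{(\Delta D)^2}{4}\,u_T,\qquad
u_T=\frac1T\int_0^T\E(1-z_t^2)\,dt .
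\label{error}
\end{equation}
Thus $u_T=0$ means exact knowledge of the position, and $u_T=1$ means none.

To bound $u_T$ we introduce the positive semidefinite matrix
\begin{equation}
G=2\gamma\int_0^\infty e^{A^\top t}\hz\hz^\top e^{At}\,dt,\qquad
A^\top G+GA=-2\gamma\hz\hz^\top .
\label{lyap}
\end{equation}
The second equation determines $G$ uniquely, since $A$ is stable. One
verifies by substitution that
\begin{equation}
G=\begin{pmatrix}
c\epsilon& c\gamma& \epsilon/\omega-c\omega\\
c\gamma& 1-c\epsilon& \gamma/\omega\\
\epsilon/\omega-c\omega&\gamma/\omega&
1-2c\epsilon+(\epsilon^2+\gamma^2)/\omega^2
\end{pmatrix},\qquad
c=\frac{2\epsilon}{\omega^2+2\epsilon^2+2\gamma^2}.
\label{G}
\end{equation}
Let $\mu$ be the largest eigenvalue of $G$ and $\be$ a corresponding unit
eigenvector. We define
\begin{equation}
u_*=\frac1{1+\mu},\qquad P=\frac{\mu-G}{2\gamma(1+\mu)},\qquad
f(\br)=\br^\top P\br .
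\label{limit}
\end{equation}
It follows from Eqs.~(\ref{bloch}) and (\ref{lyap}) that
\begin{equation}
0\le P\le 1/\Gamma_d,\qquad P\be=0,\qquad
A^\top P+PA=\hz\hz^\top-(1-u_*).
\label{P}
\end{equation}

The function $f$ is convex. Jensen's inequality and Eqs.~(\ref{mart}),
(\ref{P}) therefore give
\begin{align}
\E f(\br_{t+s})-\E f(\br_t)
&\ge \E\big[f(e^{As}\br_t)-f(\br_t)\big]\nonumber\\
&\ge s\,\E\big[z_t^2-(1-u_*)|\br_t|^2\big]-Cs^2\nonumber\\
&\ge s\big[u_*-\E(1-z_t^2)\big]-Cs^2,
\label{jensen}
\end{align}
where $C$ depends only on $A$. We integrate over $0\le t\le T$. The
left-hand side becomes $\int_T^{T+s}\E f\,dt-\int_0^s\E f\,dt$, which is at
most $s/\Gamma_d$. Dividing by $sT$ and letting $s\to0$, we obtain
\begin{equation}
u_T\ \ge\ u_*-\frac1{\Gamma_dT}
\label{bound}
\end{equation}
for every pointer, every initial state and every $T$.

This derivation also shows how to reach the bound. Nothing is lost in
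Eq.~(\ref{jensen}) if the conditional state is pure and all its random
displacements are parallel to $\be$, because $f$ is constant in that
direction. On the Bloch sphere, such a displacement is a reflection in the
plane perpendicular to $\be$. We thus need a measurement in which every
count produces this reflection.

We use the adaptive displacement technique of Dolinar~\cite{dol}, which
also underlies Ref.~\cite{kw}. A known amplitude $\beta$ is added to the
output before counting. The conditional evolution is then given by
Eq.~(\ref{rate}) with~\cite{wm}
\begin{equation}
L\to J=L+\beta,\qquad H\to H-\tfrac i2(\beta^*L-\beta L^\dagger).
\label{shift}
\end{equation}
This leaves Eq.~(\ref{bloch}) unchanged and keeps pure states pure. The
amplitude $\beta$ may depend on the earlier record. Let the present
conditional state be $|\psi\rangle$, with Bloch vector $\br$, and put
$\sigma_e=\be\cdot\boldsymbol\sigma$ and $\xi=\be\cdot\br$. Since $L$
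differs from $\frac12\sqrt{\Gamma_d}\,\sigma_z$ by a constant, we can
choose $\beta$ so that
\begin{equation}
J=\frac{\sqrt{\Gamma_d}}2\left[\sigma_z-
\frac{\langle\psi|\sigma_e\sigma_z|\psi\rangle}
{\langle\psi|\sigma_e|\psi\rangle}\right]
=\frac{\sqrt{\Gamma_d}}2\left[\sigma_z-
\frac{e_z+i(e_yx-e_xy)}{\xi}\right].
\label{J}
\end{equation}

By construction $J|\psi\rangle$ is orthogonal to $\sigma_e|\psi\rangle$,
whose Bloch vector is $2\xi\be-\br$. A count therefore takes $\br$ to
$\br'=\br-2\xi\be$, as required. To find the counting rate
$\nu=\|J\psi\|^2$, consider the component of $J|\psi\rangle$ orthogonal to
$|\psi\rangle$. Its squared norm is $\Gamma_d(1-z^2)/4$ by Eq.~(\ref{J}),
and it also equals $\nu(1-\br\cdot\br')/2=\nu\xi^2$. Between counts, the
normalized state moves with the average velocity $A\br$ less the
contribution $\nu(\br'-\br)$ of the counts. Hence
\begin{equation}
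\nu=\frac{\gamma(1-z^2)}{2\xi^2},\qquad
\dot\br=A\br+\frac{\gamma(1-z^2)}{\xi}\,\be
\quad\text{between counts}.
\label{flow}
\end{equation}

We must check that $\xi$ stays away from zero. Multiplying the last of
Eqs.~(\ref{P}) by $\be$ on both sides gives $e_z^2=1-u_*>0$. We choose
$e_z>0$ and set $\xi_0=\gamma e_z^2/(4\|A\|)$. Then $\xi_0\le e_z/4$,
because $\|A\|\ge\gamma$. For a unit vector $\br$,
\[
e_z=z\xi+(\hz-z\br)\cdot\be\le|\xi|+\sqrt{1-z^2}.
\]
Thus $0<|\xi|\le\xi_0$ implies $1-z^2>e_z^2/4$, and so
\[
\frac{d\xi^2}{dt}=2\xi\,\be\cdot A\br+2\gamma(1-z^2)
>-2\|A\|\xi_0+\tfrac12\gamma e_z^2=0 .
\]
A count only reverses the sign of $\xi$. If the electron starts in the
first dot, where $\xi=e_z$, it follows that $|\xi|\ge\xi_0$ at all times.
Both $\beta$ and $\nu$ are then bounded, and the procedure is well defined.

Since $P\be=0$, neither the counts nor the last term in Eq.~(\ref{flow})
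change $f$. Along every trajectory we therefore have
$\dot f=z^2-(1-u_*)$, which yields
\begin{equation}
\left|\frac1T\int_0^T(1-z_t^2)\,dt-u_*\right|\le\frac1{\Gamma_dT}.
\label{attain}
\end{equation}
This holds in each individual run, without averaging over records. If the
initial state is unknown, one first sets $\beta=-\sqrt{D_2}$. Then $J$ is
proportional to the projector on the first dot, and the first count leaves
the electron there. The mean waiting time is finite, since
$H-\frac i2J^\dagger J$ has no undamped eigenvector for $\Omega\ne0$. This
initial step does not affect the long-time average.

Equations~(\ref{bound}) and (\ref{attain}) prove our main result:
\emph{the minimum of the long-time error over all pointers is
$(\Delta D)^2/[4(1+\mu)]$, where $\mu$ is the largest eigenvalue of the
matrix (\ref{G}), and the counting procedure (\ref{J}) attains it.} For
aligned levels $c=0$ and $\mu=1+(1+\sqrt{1+4k^2})/(2k^2)$, so that
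\begin{equation}
u_*=\frac12\left(1-\frac1{\sqrt{1+4k^2}}\right),\qquad
(\delta I)^2_{\min}=\frac{(\Delta D)^2}{8}
\left(1-\frac{\Gamma_d}{\sqrt{\Gamma_d^2+64\Omega^2}}\right).
\label{aligned}
\end{equation}

Consider weak decoherence first. For $\gamma\to0$ the eigenvalues of $G$
tend to $\epsilon^2/\omega^2$ and, twice, to
$\omega^2/(\omega^2+2\epsilon^2)$. With
$\sin^2\theta=\omega^2/(\omega^2+\epsilon^2)$ this gives
\begin{equation}
u_*\to\min\left\{\sin^2\theta,\ 1-\tfrac12\sin^2\theta\right\}.
\label{weak}
\end{equation}
The first value corresponds to a qubit in a known energy eigenstate, and
the second to an oscillation of full amplitude and known phase. The optimum
switches from one to the other at $|\epsilon|=\sqrt2\,\Omega$.

For strong decoherence we use $G_{zz}\le\mu\le\Tr G$ and
$0\le c\epsilon<1$. These give, for all parameters,
\begin{equation}
\frac{\omega^2}{\gamma^2+\epsilon^2+3\omega^2}\le u_*\le
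\frac{\omega^2}{\gamma^2+\epsilon^2}.
\label{strong}
\end{equation}
In the Zeno regime, therefore,
$u_*\simeq16\Omega^2/(\Gamma_d^2+4\epsilon^2)$.

The estimates (\ref{old}) refer to $\epsilon=0$ and $\Delta D\ll D$, where
$(\Delta D)^2/4\simeq D\Gamma_d$. In this unit they read
$\frac54(k/2)^{4/5}$ for $k\gg1$ and $3(k/2)^{4/3}$ for $k\ll1$.
Equation~(\ref{aligned}) gives $1/2$ and $k^2$, which are parametrically
smaller in both regimes. The criterion behind Eq.~(\ref{old}), however, is
the shot noise plus the squared drift of the average current, and is not
identical to Eq.~(\ref{error}). We therefore also compare with the
procedures of Refs.~\cite{kor,goan} and \cite{kw} under the criterion
(\ref{error}) itself, again for $\epsilon=0$.

The Bayesian estimate~\cite{kor,goan} is the best function of the complete
charge record up to time $t$. In particular, it is at least as accurate as
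the current averaged over any past window. In the limit $\Delta D/D\to0$ at
fixed $\Gamma_d$, a pure state $\br=(0,-\sin\phi,\cos\phi)$ obeys the It\^o
equation
\[
d\phi=(\omega-\gamma\sin\phi\cos\phi)\,dt-\sqrt{2\gamma}\,\sin\phi\,dW .
\]
Its stationary distribution is unique and was calculated in
Ref.~\cite{ben}. We write it in terms of $w=\cot\phi$, for which
$1-z^2=1/(1+w^2)$. Stationarity of the density $\wp(w)$ requires the flux
$[3\gamma w-\omega(1+w^2)]\wp-\gamma[(1+w^2)\wp]'$ to be constant. With
$\wp=(1+w^2)^{1/2}h$ this means $h'+kh\propto(1+w^2)^{-3/2}$. The
homogeneous solution is not normalizable, so
$h\propto\int_0^\infty e^{-k\tau}[1+(w-\tau)^2]^{-3/2}d\tau$. The
stationary error is then
\[
u_B=\frac{\int_0^\infty e^{-k\tau}F_-(\tau)\,d\tau}
{\int_0^\infty e^{-k\tau}F_+(\tau)\,d\tau},\qquad
F_\pm(\tau)=\int_{-\infty}^\infty
\frac{[1+(v+\tau)^2]^{\pm1/2}}{(1+v^2)^{3/2}}\,dv .
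\]
The weight $(1+v^2)^{-3/2}$ has integral 2 and a finite absolute first
moment, so $F_+=2\tau+O(1)$. At large $\tau$, the region $|v|>\tau/2$
contributes $O(\tau^{-2})$ to $F_-$. In the remaining region the numerator
equals $1/\tau+O((1+|v|)/\tau^2)$. Hence $F_-=2/\tau+O(\tau^{-2})$, and
\begin{equation}
u_B=k^2\,[\ln(1/k)+O(1)],\qquad
\frac{u_B}{u_*}=\ln\frac{\Gamma_d}{\Omega}+O(1)\qquad(k\to0).
\label{bayes}
\end{equation}
A similar logarithm is known in classical filtering~\cite{kz}.
Equation~(\ref{bayes}) shows that here it comes from the choice of detector
variable, and that no processing of the charge record stays within a
constant factor of the quantum limit.

The two-state procedure of Ref.~\cite{kw}, applied to Eq.~(\ref{bloch}),
keeps $\br$ at $\pm\mathbf v$, where $\mathbf v$ is a real unit eigenvector
of $A$. If the eigenvalue is $-\kappa$, Eq.~(\ref{bloch}) gives the error
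$1-v_z^2=\kappa/\gamma$. For $k\le1/2$ the best choice yields
$\frac12(1-\sqrt{1-4k^2})$. This agrees with $u_*$ to leading order as
$k\to0$, but always exceeds it. For $k>1/2$ the only real eigenvector lies
along $x$, and the procedure tells nothing about the position.

We turn next to readings separated by a finite time $\Delta t$, with
estimates required only at the times $j\Delta t$. This problem can be
solved for any Markovian qubit whose whole output is accessible. Let the
average evolution over one interval be
$\br\to\br_\infty+M(\br-\br_\infty)$, where all eigenvalues of $M$ lie
inside the unit circle. For the point contact $M=e^{A\Delta t}$ and
$\br_\infty=0$. Define
\begin{equation}
\lambda=\max_{\be\ne0}
\frac{\sum_{j\ge0}(\hz\cdot M^j\be)^2}{\sum_{j\ge0}|M^j\be|^2},\qquad
\tilde P=\sum_{j\ge0}(M^\top)^j(\lambda-\hz\hz^\top)M^j ,
\label{lambda}
\end{equation}
and let $\be$ now denote a maximizer. Then $\tilde P\ge0$, $\tilde P\be=0$
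and $\tilde P-M^\top\tilde PM=\lambda-\hz\hz^\top$. For
$\bd_j=\br_{j\Delta t}-\br_\infty$, Jensen's inequality gives
\begin{equation}
\E\big[\bd_{j+1}^\top\tilde P\bd_{j+1}-\bd_j^\top\tilde P\bd_j\big]
\ge\E\big[(\hz\cdot\bd_j)^2-\lambda|\bd_j|^2\big].
\label{jensen2}
\end{equation}
We average this over $N$ readings. The left-hand side becomes $O(1/N)$.
Terms linear in $\bd_j$ also average to $O(1/N)$, since
$\E\bd_j=M^j\E\bd_0$ is summable. To this accuracy the right-hand side is
the average of $z^2-z_\infty^2-\lambda(|\br|^2-|\br_\infty|^2)$. As
$|\br|\le1$, the long-run average of $1-z^2$ is at least
\begin{equation}
u_*(\Delta t)=1-z_\infty^2-\lambda\,(1-|\br_\infty|^2).
\label{disc}
\end{equation}

This bound too is attained. Suppose that the qubit is in a known pure state
at one reading. Just before the next, the qubit and the new output are
jointly in a pure state. By a measurement on that output one can then
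realize any pure-state decomposition of the qubit density
matrix~\cite{hjw}. We choose the decomposition into the two ends of the
chord parallel to $\be$. Then $|\br|=1$ at every reading and
Eq.~(\ref{jensen2}) is an equality, so the error equals
Eq.~(\ref{disc}).

For the point contact with aligned levels, $\lambda$ can be found in closed
form. The $x$ component decouples and only adds to the denominator in
Eq.~(\ref{lambda}), so we restrict all matrices to the $yz$ plane. There
\begin{equation}
M=e^{-\gamma\Delta t/2}\big[\cos\omega_R\Delta t+S\,(A+\gamma/2)\big],
\qquad S=\frac{\sin\omega_R\Delta t}{\omega_R},
\label{M}
\end{equation}
where $\omega_R=(\omega^2-\gamma^2/4)^{1/2}$ may be real or imaginary.
Since $\tilde P\ge0$ has a null vector, $\tilde P=\bp\bp^\top$. With
$\bq=M^\top\bp$ we have
\[
\bp\bp^\top-\bq\bq^\top=\lambda-\hz\hz^\top .
\]
The trace of this equation gives $2\lambda-1=|\bp|^2-|\bq|^2\ge0$. Its
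determinant gives $\lambda(1-\lambda)=(\bp\wedge\bq)^2$, where
$\bp\wedge\bq=p_yq_z-p_zq_y$. Consider the quadratic form
$K(\bp)=-\bp\wedge A^\top\bp=\omega|\bp|^2-\gamma p_yp_z$. The same
equation implies $K(\bp)-K(\bq)=\omega(2\lambda-1)$. On the other hand,
$K(\bq)=e^{-\gamma\Delta t}K(\bp)$, because $M$ commutes with $A$ and has
determinant $e^{-\gamma\Delta t}$. Therefore
\[
\bp\wedge\bq=-e^{-\gamma\Delta t/2}S\,K(\bp)
=-\frac{\omega S\,(2\lambda-1)}{2\sinh(\gamma\Delta t/2)} .
\]
Solving for $1-\lambda$ we find
\begin{equation}
u_*(\Delta t)=\frac12\left[1-\left(1+
\frac{\omega^2\sin^2\omega_R\Delta t}
{\omega_R^2\sinh^2(\gamma\Delta t/2)}\right)^{-1/2}\right].
\label{finite}
\end{equation}
This reduces to Eq.~(\ref{aligned}) as $\Delta t\to0$, with no shot-noise
divergence, and decays exponentially as $\Delta t\to\infty$. It vanishes
when $\Delta t$ is a positive multiple of half the Rabi period. These zeros
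recall stroboscopic nondemolition measurements~\cite{jb}, although here the
coupling to the detector is never switched off.

It remains to consider the position at the beginning of the interval, which
is the reference point for the drift in Ref.~\cite{source}. When the current
is recorded, tunneling randomizes the basis in which the initial state is
measured~\cite{ayn}. To find the optimum over all detector variables, let
the electron start in either dot with equal probability. Write the two
states of the output at time $\Delta t$ as $\bar\varrho\pm\delta\varrho$.
For a measurement $\Pi(ds)$ whose result $s$ estimates $\sigma_z$, put
$X=\int s\,\Pi(ds)$. Since $\int s^2\,\Pi(ds)\ge X^2$, the mean-square
error is at least $1-2\Tr X\delta\varrho+\Tr\bar\varrho X^2$, with equality
for a projective measurement of $X$. Minimizing over $X$ gives Personick's
formula~\cite{per},
\begin{equation}
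u_{\rm in}=1-\sum_{\alpha,\alpha'}
\frac{2|\delta\varrho_{\alpha\alpha'}|^2}{p_\alpha+p_{\alpha'}},
\label{pers}
\end{equation}
written in the eigenbasis of $\bar\varrho$, with eigenvalues $p_\alpha$.
Terms with a zero denominator are omitted.

To evaluate it, we decompose
$e^{A\Delta t}=O_1\,\mathrm{diag}(m_1,m_2,m_3)\,O_2$, with rotations
$O_{1,2}$ and $0<m_i<1$, and put $\mathbf a=O_2\hz$. Apart from the
rotations, the qubit evolves as
$\rho\to\sum_{\alpha=0}^3p_\alpha\sigma_\alpha\rho\sigma_\alpha$~\cite{kr}.
Here $\sigma_0=1$, $4p_0=1+m_1+m_2+m_3$ and $4p_i=1+m_i-m_j-m_l$, with
$\{i,j,l\}=\{1,2,3\}$. The dilation of this map is unique up to an isometry
on the output, so the output state has matrix elements
$\sqrt{p_\alpha p_{\alpha'}}\,\Tr(\sigma_\alpha\rho\sigma_{\alpha'})$.
Inserting $\rho=(1\pm\mathbf a\cdot\boldsymbol\sigma)/2$, we find that
$\bar\varrho=\mathrm{diag}(p_\alpha)$, that $\delta\varrho$ has zero
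diagonal, and that $|\delta\varrho_{0i}|^2=p_0p_ia_i^2$ and
$|\delta\varrho_{jl}|^2=p_jp_la_i^2$. Thus
\begin{equation}
u_{\rm in}=1-4\sum_ia_i^2\left(\frac{p_0p_i}{p_0+p_i}
+\frac{p_jp_l}{p_j+p_l}\right)
=\sum_ia_i^2\,\frac{m_j^2+m_l^2-2m_1m_2m_3}{1-m_i^2}.
\label{init}
\end{equation}

For aligned levels we take the first axis along $x$. Then $a_1=0$ and
$m_1=m_2m_3=e^{-\gamma\Delta t}$, so that
$u_{\rm in}=a_2^2m_3^2+a_3^2m_2^2=|M\hat{\mathbf y}|^2$. By Eq.~(\ref{M}),
\begin{equation}
u_{\rm in}=e^{-\gamma\Delta t}
\left[\left(\cos\omega_R\Delta t-\tfrac12\gamma S\right)^2
+\omega^2S^2\right].
\label{init0}
\end{equation}
This error decreases monotonically to zero, as one expects from the
no-hiding theorem~\cite{bp}: once the qubit has forgotten its initial
state, that state resides in the output. The finite optimal measurement
time of Ref.~\cite{source} is therefore a property of the charge readout
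used there. With unrestricted access to the output, the initial position
can be read with any accuracy.

These results settle the question of the pointer within the large-bias
model. Any chain of readout devices obeys Eq.~(\ref{mart}), and so cannot
follow a tunneling qubit with a long-time error below $u_*>0$. A single
counter with an adjustable reference amplitude already reaches this value.
A quantum memory thus brings no advantage for continuous monitoring.

The bound (\ref{bound}) also covers lossy and noisy readout, which are
particular pointers. Attaining it requires coherent access to the whole
output, ideal counting and a prompt adjustment of $\beta$. For a point
contact, a natural source of the reference amplitude would be a second weak
junction between the outgoing channels, as in an electronic Mach--Zehnder
interferometer~\cite{ji}. We have not analyzed such a device, and we have
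not determined the exact limit when a fixed part of the output is lost.
Feedback on the qubit, and measurements that resolve times as short as the
inverse bias, lie outside the model considered here.

\end{document}
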